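\documentclass[amssymb,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Caustic echoes and the exact response of the Unruh-DeWitt detector in impulsive and sandwich plane wave spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we solve exactly the dynamics of a harmonic oscillator Unruh-DeWitt detector coupled to a massless scalar field in a plane wave spacetime, for any coupling strength and any preparation time before the wave, including the evolution through conjugate planes. Assuming the null energy condition, we treat all impulsive waves, as well as sandwich waves of arbitrary profile and polarization which contain no focal plane. Beyond a conjugate plane the detector receives an echo of its own past, and the damped oscillator equation acquires a memory term. We show that the recently reported suppression of excitation is a general early-time effect, but that it need not last. If the detector has reached equilibrium before the wave arrives, every such wave enhances $P_{0\rightarrow 1}$ at late times, at every coupling. The enhancement decays as a power, $u^{-4}$ for a wave with one focal plane and $u^{-5}$ for a wave with two, and we obtain the coefficients exactly. If an underdamped detector is prepared just before the wave, the effect changes sign infinitely often. Explicit formulas are given for the gravitational and the electromagnetic impulsive waves.
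\end{abstract}

\maketitle

\section{Introduction}

Plane wave spacetimes describe the neighborhood of a null geodesic in an arbitrary geometry \cite{Penrose76}, and they are among the few curved backgrounds in which a quantum field can be solved exactly. They create no particles \cite{Gibbons75,GV91}. They do, however, act as lenses \cite{Penrose65}. Light leaving a point far enough ahead of the wave is refocused on a conjugate plane behind it. The Green functions change their character across such a plane, as shown by Harte and Drivas \cite{HD12} for the retarded function and by Cho \cite{Cho23} for the Wightman function.

A local probe of the field in this setting is the Unruh-DeWitt (UD) detector \cite{Unruh76,DeWitt79}. Gray et al.\ \cite{GKMTT21} found that a detector which is on while an impulsive wave passes responds differently from one in flat space, and that strong waves increase its excitation. Pitelli and Mosna \cite{PM24} obtained a finite response for a detector which is on for all time. Both works are restricted to the lowest order in the coupling, so they describe neither strong coupling nor times longer than the relaxation time.

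When the detector is a harmonic oscillator, the problem is one of quantum Brownian motion and can be treated to all orders \cite{HPZ92,LH06,LH07}. Cho \cite{Cho26} has recently done so for impulsive waves, and that work is our starting point. There the detector is prepared at $u_i=-1/\Lambda$, one cutoff length before the front, so that no conjugate plane is met. Numerical integration for six sets of parameters showed that the wave suppresses the transition probability $P_{0\rightarrow 1}$. Whether suppression is the general rule, what happens when conjugate planes are present, and the extension to sandwich waves were left open.

We address these three questions analytically. The wave has one or two focal planes, at distances $f_1\leq f_2$ ahead of its front, with $f_2=\infty$ if there is only one. The detector is prepared at $u_i=-L<0$, and $\omega$ and $\gamma$ are its frequency and damping constant. We give the exact solution for all $L$ and $\gamma$, and derive from it the following comparisons with Minkowski spacetime.
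\begin{enumerate}
\item Just after the front arrives, the total excitation probability is always lowered. So is $P_{0\rightarrow 1}$, unless the detector is already strongly mixed.
\item For $L=\infty$, $P_{0\rightarrow 1}$ is always raised at late times. The excess decays as $u^{-4}$ if there is one focal plane and as $u^{-5}$ if there are two.
\item For $f_1<L<f_2$ there is a positive $u^{-4}$ tail. For $f_2<L<\infty$ the same holds at sufficiently large cutoff, apart from isolated values of $L$.
\item For $L<f_1$ the effect decays exponentially. If $\gamma\geq\omega$ it is a suppression at late times. If $\gamma<\omega$ it changes sign infinitely often, again apart from isolated values of $L$.
\end{enumerate}
The power laws come from the detector's own field, which the wave focuses back onto its worldline. Classical effects of this kind are known from self-force calculations \cite{CDOW09} and from lensing by plane waves \cite{Harte13}, and we borrow the name ``caustic echo'' from Ref.~\cite{ZG12}. To our knowledge the echo has not been included before in the non-perturbative dynamics of a detector in a plane wave.

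The plan of the paper is the following. In Section II we set up the Langevin equation of the detector and relate its transition probabilities to its second moments. In Section III we write the Wightman function in a form valid across conjugate planes, solve the equation of motion, and derive the results listed above. Section IV contains explicit examples, and Section V our conclusions.

\section{Unruh-DeWitt detector: Quantum Langevin approach}

We use the model of Ref.~\cite{Cho26}. An oscillator $Q$ is carried along a worldline $z(s)$ with proper time $s$, and the action is
\begin{eqnarray}
S=\int ds\,\frac{m}{2}\left(\dot Q^{2}-\omega_{0}^{2}Q^{2}\right)+S_F[\Phi]+\lambda\int ds\,Q(s)\,\Phi(z(s)),
\end{eqnarray}
where $S_F$ is the action of a free massless scalar field. At $s=u_i$ the field is in its in-vacuum. The detector is uncorrelated with it and is in the ground state. Our derivations apply equally to any other Gaussian initial state with zero mean.

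\subsection{Langevin equation and Minkowski correlators}

Since the system is linear, the Heisenberg equations carry the same information as the influence functional. From now on $\Phi(s)$ denotes the free field on the worldline, and $W(s,s')=\langle\Phi(s)\Phi(s')\rangle$. The noise kernel is $N={\rm Re}\,W$ and the dissipation kernel is $D=-2\theta(s-s')\,{\rm Im}\,W$. Eliminating the field gives
\begin{eqnarray}
m\ddot Q+m\omega_0^2Q-\lambda^2\int_{u_i}^{s}ds'\,D(s,s')\,Q(s')=\lambda\Phi(s).
\end{eqnarray}
We write $W=W^M+\Delta W$ with $W^M=-1/[4\pi^2(s-s'-i0)^2]$. Throughout, $\Delta$ denotes the difference from the Minkowski value. The Minkowski part of $D$ renormalizes the frequency to $\omega>0$ and produces damping with $\gamma=\lambda^2/8\pi m$ \cite{LH06,Cho26}. Hence
\begin{eqnarray}
&&\ddot Q+2\gamma\dot Q+\omega^2Q=\frac{\lambda}{m}\Phi(s)-4\gamma\,{\cal E}(s),\label{langevin}\\
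&&{\cal E}(s)=4\pi\int_{u_i}^{s}ds'\,{\rm Im}\,\Delta W(s,s')\,Q(s').\label{echodef}
\end{eqnarray}
We call ${\cal E}$ the echo. The impulse proportional to $Q_i$ which accompanies a sudden switch-on has been absorbed into the initial momentum $P_i$.

The Green function of the left side of Eq.~(\ref{langevin}) and its Laplace transform are
\begin{eqnarray}\label{gdef}
g(t)=e^{-\gamma t}\,\frac{\sin\Omega t}{\Omega}\hskip 15pt;\hskip 15pt
\hat g(\xi)=\int_0^\infty dt\,e^{-\xi t}g(t)=\frac{1}{\xi^2+2\gamma\xi+\omega^2},
\end{eqnarray}
where $\Omega=\sqrt{\omega^2-\gamma^2}$. We also allow $\gamma\geq\omega$, in which case $g(t)>0$ for all $t>0$. For any $\gamma>0$, $g$ and its derivatives are $O(e^{-\gamma_0t})$ for some $\gamma_0>0$. Without the echo the solution would be
\begin{eqnarray}\label{Q0}
Q_0(u)=(\dot g+2\gamma g)(u-u_i)\,Q_i+g(u-u_i)\frac{P_i}{m}+\frac{\lambda}{m}\int_{u_i}^{u}ds\,g(u-s)\,\Phi(s).
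\end{eqnarray}
For $u_i=-\infty$ the first two terms are absent, and the detector is in equilibrium with the vacuum when the wave arrives.

A cutoff is needed only in the Minkowski noise kernel. For real functions $F_1$ and $F_2$ with Fourier transforms $\tilde F_1$ and $\tilde F_2$,
\begin{eqnarray}\label{cutoff}
\int ds\,ds'\,F_1(s)N^M(s,s')F_2(s')&=&\frac{1}{4\pi^2}\,{\rm Re}\int_0^\Lambda dk\,k\,\tilde F_1\tilde F_2^{*}\nonumber\\
&=&\frac{\ln\Lambda}{4\pi^2}\sum[F_1][F_2]+{\rm finite}+o(1).
\end{eqnarray}
The sum runs over the points where both functions jump, and $[F]$ is the jump. The second line follows by integrating $\tilde F_{1,2}$ by parts twice. As usual $\Lambda$ is the largest scale. We keep the logarithm and the finite part, and we drop the $o(1)$ terms before taking any other limit.

Let $\langle X\cdot Y\rangle=\frac12\langle\{X,Y\}\rangle$. Since ${\rm Im}\,\hat g(-ik)=2\gamma k|\hat g(-ik)|^2$, Eqs.~(\ref{Q0}) and (\ref{cutoff}) give the equilibrium correlator in flat space,
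\begin{eqnarray}\label{fdr}
\langle Q(s+\tau)\cdot Q(s)\rangle_{\rm eq}=\frac{1}{\pi m}\int_0^\infty dk\,{\rm Im}\,\hat g(-ik)\cos k\tau=\frac{G(\tau)+G(-\tau)}{2\pi m},
\end{eqnarray}
where
\begin{eqnarray}\label{Gdef}
G(\tau)={\rm P}\!\!\int_0^\infty\frac{g(t)\,dt}{t+\tau}
\end{eqnarray}
and P denotes the principal value. For $\tau\geq0$ we have $G(\tau)=\int_0^\infty d\xi\,e^{-\xi\tau}\hat g(\xi)$. Thus $G(\tau)$ is positive there, it behaves as $1/\omega^2\tau$ for large $\tau$, and $G(0)<\pi/2\omega$.

\subsection{Second moments and transition probabilities}

Let $V_{jk}(u)=\langle Q^{(j)}(u)\cdot Q^{(k)}(u)\rangle$, where $j,k=0,1$ count time derivatives, and define
\begin{eqnarray}
q=m\omega\langle Q^2\rangle=m\omega V_{00},\hskip 12pt p=\frac{\langle P^2\rangle}{m\omega}=\frac{m}{\omega}V_{11},\hskip 12pt r=\frac12\langle\{Q,P\}\rangle=mV_{01}.
\end{eqnarray}
The reduced state is Gaussian. Its overlaps with the two lowest levels give the total excitation probability $P_{\rm ex}=1-P_{0\rightarrow0}$ and the probability $P_{0\rightarrow1}$ of Ref.~\cite{Cho26},
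\begin{eqnarray}\label{prob}
P_{\rm ex}=1-{\cal D}^{-1/2},\hskip 12pt P_{0\rightarrow1}=\frac{qp-r^2-\frac14}{{\cal D}^{3/2}},\hskip 12pt {\cal D}=\left(q+\tfrac12\right)\left(p+\tfrac12\right)-r^2.
\end{eqnarray}

At early times the wave will act mainly on $p$. We have $\partial_pP_{\rm ex}>0$ and
\begin{eqnarray}\label{dPdp}
\partial_pP_{0\rightarrow1}=\frac{1}{2{\cal D}^{5/2}}\left[\left(q+\tfrac12\right)\left(q+\tfrac34-qp+r^2\right)+r^2\right].
\end{eqnarray}
This is positive whenever
\begin{eqnarray}\label{mixed}
qp-r^2<q+\tfrac34,
\end{eqnarray}
and in particular whenever the purity $\frac12(qp-r^2)^{-1/2}$ exceeds $1/\sqrt3$.

At late times the wave will act mainly on $q$. The Minkowski moments tend to their equilibrium values $q_\infty=\omega G(0)/\pi<1/2$, $r_\infty=0$, and $p_\infty>0$, the last of which contains $\ln\Lambda$. Since $\partial_rP_{0\rightarrow1}$ vanishes at $r=0$, small changes of the moments give, as $u\rightarrow\infty$,
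\begin{eqnarray}
&&\Delta P_{0\rightarrow1}=\chi\,\Delta q+O(\Delta p)+o(|\Delta q|+|\Delta r|),\label{latedP}\\
&&\chi=\frac{p_\infty(1-q_\infty)+\frac34}{2\left(q_\infty+\frac12\right)^{5/2}\left(p_\infty+\frac12\right)^{3/2}}.\label{chi}
\end{eqnarray}
Because $q_\infty<1/2$, the constant $\chi$ is positive at every coupling. It tends to $1/2$ as $\gamma\rightarrow0$. Equation~(\ref{latedP}) also holds for $P_{\rm ex}$, with a different positive constant.

\section{Application to impulsive and sandwich plane wave spacetimes}

We consider the metric
\begin{eqnarray}
ds^2=-2\,du\,dv+H_{ab}(u)\,x^ax^b\,du^2+dx^adx^a,
\end{eqnarray}
with the detector on the geodesic $z=(u,u/2,\vec0)$, whose proper time is $u$. The symmetric $2\times2$ matrix ${\bf H}$ is not identically zero, and it obeys the null energy condition ${\rm tr}\,{\bf H}\leq0$. For a sandwich wave ${\bf H}$ is piecewise continuous, and its support starts at $u=0$ and ends at $u=w$. For an impulsive wave ${\bf H}={\rm diag}(\eta_1,\eta_2)\,\delta(u)$ and $w=0$. In that case the front is understood to be at $0^-$ and the back at $0^+$.

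\subsection{Jacobi matrices and focal planes}

We need three solutions of the Jacobi equation $\ddot{\bf X}={\bf H}{\bf X}$, whose properties are reviewed in Ref.~\cite{HD12}. The solution ${\bf A}_{\rm in}$ equals ${\bf 1}$ before the wave, and ${\bf A}_{\rm out}$ equals ${\bf 1}$ after it. The solution ${\bf B}(s,s')$ has ${\bf B}=0$ and $\partial_s{\bf B}={\bf 1}$ at $s=s'$. A focal plane is a zero of $\det{\bf A}_{\rm out}$.

Our only further assumption is that there is no focal plane inside the wave,
\begin{eqnarray}\label{assume}
\det{\bf A}_{\rm out}(u)\neq0\hskip 15pt{\rm for}\ \ 0\leq u\leq w.
\end{eqnarray}
This is automatic for impulsive waves. For sandwich waves it holds, for example, if $w\int du\,\|{\bf H}\|<1/2$, since the integrated Jacobi equation then gives $\|{\bf A}_{\rm out}-{\bf 1}\|<1$ on $[0,w]$. Under this assumption, for $0\leq s'<s$,
\begin{eqnarray}
{\bf B}(s,s')={\bf A}_{\rm out}(s)\left[\int_{s'}^{s}dt\,({\bf A}_{\rm out}^T{\bf A}_{\rm out})^{-1}\right]{\bf A}_{\rm out}^T(s')
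\end{eqnarray}
is invertible. Therefore conjugate pairs, at which $\det{\bf B}(s,s')=0$ with $s>s'$, occur only for $s>0>s'$.

For such a pair of times put $s'=-y$. Then
\begin{eqnarray}\label{Bacross}
{\bf B}(s,-y)={\bf B}(s,0)+y{\bf A}_{\rm in}(s)={\bf B}(s,0)\left[{\bf 1}+y{\bf K}(s)\right],
\end{eqnarray}
where ${\bf K}(s)={\bf B}(s,0)^{-1}{\bf A}_{\rm in}(s)$. Conservation of the Wronskians shows that ${\bf K}$ is symmetric and that
\begin{eqnarray}\label{Kdot}
\dot{\bf K}(s)=-\left[{\bf B}^T(s,0)\,{\bf B}(s,0)\right]^{-1}.
\end{eqnarray}
Its eigenvalues $\kappa_1(s)\leq\kappa_2(s)$ behave as $1/s$ for small $s$ and decrease strictly.

The identity ${\bf B}^T(s,s')=-{\bf B}(s',s)$ gives ${\bf B}(s,s')=s\,{\bf A}^T_{\rm out}(s')+O(1)$ for $s\rightarrow\infty$, uniformly for bounded $s'$. Consequently
\begin{eqnarray}\label{bdef}
b(s)\equiv\sqrt{\det{\bf B}(s,0)}=\beta s+O(1)\hskip 15pt;\hskip 15pt\beta=\sqrt{\det{\bf A}_{\rm out}(0)},
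\end{eqnarray}
and ${\bf K}$ tends to a limit ${\bf K}_\infty$ with ${\bf A}_{\rm out}(-y)=({\bf 1}+y{\bf K}_\infty){\bf A}_{\rm out}(0)$. We call its eigenvalues $\eta_1\leq\eta_2$. For an impulsive wave these are the constants in the profile, because
\begin{eqnarray}\label{impulsive}
\kappa_a(s)=\eta_a+\frac1s\hskip 15pt;\hskip 15pt b(s)=s\hskip 15pt;\hskip 15pt\beta=1.
\end{eqnarray}

The symmetric matrix ${\bf\Theta}=\dot{\bf A}_{\rm out}{\bf A}_{\rm out}^{-1}$ obeys $\dot{\bf\Theta}={\bf H}-{\bf\Theta}^2$. It equals $-{\bf K}_\infty$ at the front and vanishes at the back, so
\begin{eqnarray}\label{Kinf}
{\bf K}_\infty=\int_0^wdu\,\left({\bf H}-{\bf\Theta}^2\right).
\end{eqnarray}
For a sandwich wave this has negative trace. For an impulsive wave it is nonzero with nonpositive trace. In either case $\eta_1<0$, which is Penrose's focusing property \cite{Penrose65}. There is thus a focal plane at $u=-f_1$ with $f_1=-1/\eta_1$. If $\eta_2<0$ there is a second one, with $f_2=-1/\eta_2$, which may coincide with the first. Otherwise we set $f_2=\infty$.

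\subsection{Wightman function across the conjugate planes}

For a mode $e^{-ikv}\psi(u,\vec x)$, the Klein-Gordon equation is the Schr\"odinger equation of a particle of mass $k$ in the potential $-\frac k2H_{ab}x^ax^b$. If ${\cal U}_k(s,s')$ is the propagator of that particle from $\vec x=0$ to $\vec x=0$, the sum over in-modes \cite{GV91,Cho23} reads
\begin{eqnarray}\label{modesum}
W(s,s')=\int_0^\infty\frac{dk}{4\pi k}\,e^{-ik(s-s')/2}\,{\cal U}_k(s,s').
\end{eqnarray}
Before the first conjugate plane ${\cal U}_k=k/(2\pi i\sqrt{\det{\bf B}})$ for $s>s'$, and so
\begin{eqnarray}\label{Wnear}
\Delta W(s,s')=-\frac{U(s,s')-1}{4\pi^2(s-s')^2}\hskip 15pt;\hskip 15pt U=\frac{s-s'}{\sqrt{\det{\bf B}(s,s')}}.
\end{eqnarray}
Here $U^2$ is the van Vleck determinant. For bounded ${\bf H}$ we have $U-1=O((s-s')^2)$, so $\Delta W$ is real and bounded near coincidence. If a delta function profile is smoothed over a width $\epsilon$, then $|\Delta W|\leq C/\max(\epsilon,s-s')$ near the front. Hence no term concentrated at $s=s'=0$ appears in the impulsive limit. Here and below $C$ denotes constants which do not depend on the running time variables.

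The null energy condition implies
\begin{eqnarray}\label{Ugeq1}
U(s,s')\geq1
\end{eqnarray}
before the first conjugate plane. This is an instance of Visser's inequality \cite{Visser93}. Indeed, $h=\sqrt{\det{\bf B}}$ obeys $\ddot h=\frac12h\,({\rm tr}\,{\bf H}-{\rm tr}\,{\bf S}^2)\leq0$, where ${\bf S}$ is the traceless part of the symmetric matrix $\dot{\bf B}{\bf B}^{-1}$. Thus $h\leq s-s'$, with equality only if ${\bf H}$ vanishes between $s'$ and $s$.

To continue through the conjugate planes we compose two propagators at the front, neither of which meets a caustic. For $s>0$ and $y>0$,
\begin{eqnarray}
{\cal U}_k(s,-y)=\frac{k}{2\pi i\,b(s)}\,\frac{k}{2\pi i\,y}\int d^2x\,\exp\left[\frac{ik}{2}\,\vec x\cdot\left({\bf K}(s)+\frac1y+i0\right)\vec x\right].
\end{eqnarray}
We do only the radial integral. With $\kappa_\phi(s)=\vec e_\phi\cdot{\bf K}(s)\,\vec e_\phi$ and $\vec e_\phi=(\cos\phi,\sin\phi)$, Eq.~(\ref{modesum}) becomes
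\begin{eqnarray}\label{Wacross}
W(s,-y)=-\frac{1}{4\pi^2\,b(s)(s+y)}\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{1}{1+y\kappa_\phi(s)+i0}.
\end{eqnarray}
A general wave is therefore an angular average of perfect lenses.

The angular integral equals
\begin{eqnarray}\label{nurho}
\prod_{a=1,2}\left[1+y\kappa_a(s)+i0\right]^{-1/2}\equiv\nu_s(y)-i\pi\rho_s(y),
\end{eqnarray}
which for impulsive waves gives the known Wightman function \cite{GKMTT21,Cho23,PM24}. Where exactly one of the two factors $1+y\kappa_a$ is negative,
\begin{eqnarray}\label{between}
\nu_s(y)=0\hskip 15pt;\hskip 15pt\rho_s(y)=\frac1\pi\left|(1+y\kappa_1)(1+y\kappa_2)\right|^{-1/2}.
\end{eqnarray}
In this region the noise kernel vanishes while the dissipation kernel does not. Elsewhere $\rho_s=0$, except that it becomes a delta function when $\kappa_1=\kappa_2<0$. We write $\rho_\infty$ for the same expression with $\kappa_a$ replaced by $\eta_a$.

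We shall need to know that the singularities on the conjugate planes are harmless. For bounded functions $F_1$ and $F_2$ and for $u>0$,
\begin{eqnarray}\label{bound}
\left|\int_{-\infty}^uds\int_{-\infty}^sds'\,F_1(s)\,\Delta W(s,s')\,F_2(s')\right|\leq C\sqrt{1+u}\ \sup|F_1|\ \sup_{s'\leq w}|F_2|.
\end{eqnarray}
To show this, note that $\Delta W$ vanishes unless $s>0$ and $s'\leq w$. Fix a small $s_1>0$. On the region $0\leq s'\leq w$, Eq.~(\ref{Wnear}) applies with $U$ bounded. On the region $s'<0<s\leq s_1$ it applies with $U-1=O(s)$, by Eq.~(\ref{Bacross}). On both regions $\Delta W$ is absolutely integrable.

On the remaining region $s_1<s<u$, $s'<0$, the integral of $|W^M|$ is proportional to $\ln(u/s_1)$. In the integral of $W$ we put $z=1/y$ and use $(1+sz)^{-1}=s^{-1}\int_0^\infty dt\,e^{-t/s-tz}$. For each $\phi$ we obtain, up to a constant factor,
\begin{eqnarray}
\int_0^\infty dt\int_{s_1}^uds\,\frac{F_1(s)\,e^{-t/s}}{s\,b(s)}\int_0^\infty dz\,\frac{F_2(-1/z)\,e^{-tz}}{z+\kappa_\phi(s)+i0}.
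\end{eqnarray}
By Eq.~(\ref{Kdot}) and the large-$s$ form of ${\bf B}$, the product $b^2|\dot\kappa_\phi|$ is bounded away from zero for $s\geq s_1$. We may therefore use $\kappa_\phi$ as the variable in place of $s$. The kernel $1/(z+\kappa+i0)$ has norm $2\pi$ on square-integrable functions. The function of $\kappa$ has $L^2$ norm at most $Ce^{-t/u}\sup|F_1|$, and the function of $z$ has norm at most $(2t)^{-1/2}\sup|F_2|$. The integral over $t$ gives $C\sqrt u$, which establishes Eq.~(\ref{bound}).

\subsection{Equation of motion and its exact solution}

Let $u_i=-L$ with $0<L\leq\infty$. Inserting Eq.~(\ref{Wacross}) into Eq.~(\ref{echodef}), we find that ${\cal E}(s)=0$ for $s\leq0$, while for $s>0$
\begin{eqnarray}\label{echo}
{\cal E}(s)=\frac{1}{b(s)}\int_0^Ldy\,\frac{\rho_s(y)}{s+y}\,Q(-y)=\int_{0<y_\phi<L}\frac{d\phi}{2\pi}\,\alpha_\phi(s)\,Q(-y_\phi(s)),
\end{eqnarray}
where
\begin{eqnarray}
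y_\phi(s)=-\frac{1}{\kappa_\phi(s)}\hskip 15pt;\hskip 15pt\alpha_\phi(s)=\frac{y_\phi(s)}{b(s)\,[s+y_\phi(s)]}.
\end{eqnarray}
The echo vanishes for small $s$, and its total weight is at most $1/b(s)$. The weight is thus bounded uniformly in $s$.

Since $\kappa_\phi>\eta_1$, the echo vanishes for all $s$ if $L\leq f_1$. We then recover the damped oscillator equation of Ref.~\cite{Cho26}. If $L>f_1$, Eq.~(\ref{langevin}) becomes a delay equation once $s$ passes the first plane conjugate to $u_i$. However, ${\cal E}$ involves only the values of $Q$ before the wave, and there $Q=Q_0$. The iteration of Eq.~(\ref{langevin}) therefore stops after one step, and the exact solution for $u>0$ is
\begin{eqnarray}\label{solution}
Q(u)=Q_0(u)-4\gamma\int_0^uds\,\frac{g(u-s)}{b(s)}\int_0^Ldy\,\frac{\rho_s(y)}{s+y}\,Q_0(-y).
\end{eqnarray}
With $g_0=g$ and $g_1=\dot g$, the effect of the wave on the moments is
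\begin{eqnarray}\label{DV}
\Delta V_{jk}(u)&=&\frac{8\pi\gamma}{m}\int_{u_i}^uds\int_{u_i}^uds'\,g_j(u-s)\,g_k(u-s')\,\Delta N(s,s')\nonumber\\
&&-4\gamma\int_0^uds\left[g_j(u-s)\,\langle{\cal E}(s)\cdot Q_0^{(k)}(u)\rangle+(j\leftrightarrow k)\right]\nonumber\\
&&+16\gamma^2\int_0^uds\int_0^uds'\,g_j(u-s)\,g_k(u-s')\,\langle{\cal E}(s)\cdot{\cal E}(s')\rangle.
\end{eqnarray}
The first line is the expression of Ref.~\cite{Cho26} with the cutoff removed. The other two lines are due to the echo.

Every term is finite for all $u$. The correlator $\langle Q_0(-y)\cdot Q_0(-y')\rangle$ is a Minkowski quantity and is bounded. By Eqs.~(\ref{cutoff}) and (\ref{bound}), $\langle Q_0(-y)\cdot Q_0^{(k)}(u)\rangle$ is $O(\sqrt{1+u})$ uniformly in $y$. Since $g(0)=0$, a logarithm can enter these correlators only through the jump at $u_i$. Hence $\Delta V_{jk}$ is independent of the cutoff both for $L\leq f_1$ and for $L=\infty$.

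As a check, take finite $L$ and expand to first order in $\gamma$ at fixed $u$. Then $\Delta P_{0\rightarrow1}=\frac12(\Delta q+\Delta p)$, and in the second line of Eq.~(\ref{DV}) we may use the free correlator $\cos\omega(s-s')/2m\omega$. The first two lines combine into
\begin{eqnarray}
\Delta P_{0\rightarrow1}=\frac{\lambda^2}{2m\omega}\int_{u_i}^uds\int_{u_i}^uds'\,e^{-i\omega(s-s')}\,\Delta W(s,s').
\end{eqnarray}
This is the standard response function used in Refs.~\cite{GKMTT21,PM24}. The echo supplies the part containing ${\rm Im}\,\Delta W$, so it is needed even at this order.

\subsection{Effects of the wave at early times}

As long as no conjugate plane has been met, Eqs.~(\ref{Wnear}) and (\ref{DV}) give
\begin{eqnarray}\label{DVnear}
\Delta V_{jk}(u)=-\frac{2\gamma}{\pi m}\int_0^uds\int_{u_i}^sds'\,\frac{U(s,s')-1}{(s-s')^2}\left[g_j(u-s)\,g_k(u-s')+(j\leftrightarrow k)\right].
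\end{eqnarray}
This holds for small $u$ whatever the value of $L$. The weight is nonnegative by Eq.~(\ref{Ugeq1}), and
\begin{eqnarray}\label{Mdef}
M(u)=\int_0^uds\int_{-\infty}^sds'\,\frac{U(s,s')-1}{(s-s')^2}
\end{eqnarray}
is strictly positive. The factor $g_k(u-s')$ can change sign in the distant past, so we must show that the distant past carries little weight.

For $s'=-y<0$ put $x=s/(s+y)$, so that $dy/(s+y)^2=|dx|/s$. By Eq.~(\ref{Bacross}),
\begin{eqnarray}
\Pi_s(x)\equiv1-U^{-2}=1-\det\left[x\,\frac{{\bf B}(s,0)}{s}+(1-x)\,{\bf A}_{\rm in}(s)\right].
\end{eqnarray}
This is a polynomial of degree at most two in $x$. It is nonnegative on $[0,1]$ and tends to zero uniformly as $s\rightarrow0$. For small $s$ we thus have $\Pi_s/2\leq U-1\leq\Pi_s$. All norms on quadratic polynomials are equivalent, so $\max\Pi_s\leq C\int_0^1dx\,\Pi_s$. The region $y>\sqrt u$ lies within $x<\sqrt u$, and it therefore contributes at most $C\sqrt u\,M(u)$ to Eq.~(\ref{Mdef}).

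On the rest of the region $g_0\rightarrow0$ and $g_1\rightarrow1$ uniformly. We conclude that, as $u\rightarrow0^+$,
\begin{eqnarray}\label{early}
\Delta p=-\frac{4\gamma}{\pi\omega}\,M(u)\,[1+o(1)]\hskip 15pt;\hskip 15pt\Delta q,\ \Delta r=o(M(u)).
\end{eqnarray}
Hence $\Delta P_{\rm ex}<0$ for all sufficiently small $u>0$, for every wave considered here, every coupling, and every preparation time. By Eq.~(\ref{dPdp}), $\Delta P_{0\rightarrow1}<0$ as well if the state at $u=0$ satisfies Eq.~(\ref{mixed}).

\subsection{Effects of the wave at late times}

The late-time behavior depends on the number of focal planes which the detector crosses after it is prepared. We leave aside the special finite values $L=f_1$ and $L=f_2$. We shall repeatedly use
\begin{eqnarray}\label{gint}
\int_0^\infty dt\,g_0(t)=\frac{1}{\omega^2}\hskip 15pt;\hskip 15pt\int_0^\infty dt\,g_1(t)=0.
\end{eqnarray}

\subsubsection{No focal plane crossed}

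For $L<f_1$, Eq.~(\ref{DVnear}) holds for all $u$. The variable $s'$ is confined to $[u_i,w]$, and the total weight is finite. On that interval $|g_k(u-s')|\leq C\bar g(u)$, where $\bar g=|g|+|\dot g|$. Moreover, as $s\rightarrow\infty$,
\begin{eqnarray}
U(s,s')-1\rightarrow\mu(s')\equiv[\det{\bf A}_{\rm out}(s')]^{-1/2}-1
\end{eqnarray}
uniformly. The concavity argument which gave Eq.~(\ref{Ugeq1}), applied to ${\bf A}_{\rm out}$, shows that $\mu\geq0$, with $\mu>0$ for $s'<0$.

The range $s<u-\sqrt u$ contributes $O(\bar g(u)\,e^{-\gamma_0\sqrt u})$. In the remaining range we use Eq.~(\ref{gint}). This gives $\Delta V_{11}=o(\bar g/u^2)$, $\Delta V_{01}=O(\bar g/u^2)$, and the leading term of $\Delta V_{00}$. From Eq.~(\ref{latedP}),
\begin{eqnarray}\label{late0}
\Delta P_{0\rightarrow1}=-\frac{4\chi\gamma}{\pi\omega u^2}\left[\int_{u_i}^wds'\,g(u-s')\,\mu(s')+o(\bar g(u))\right].
\end{eqnarray}

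If $\gamma\geq\omega$, the integral exceeds a positive multiple of $\bar g(u)$ for large $u$, so the wave suppresses the transition. If $\gamma<\omega$, put $\zeta=\gamma-i\Omega$. Then $\bar g=O(e^{-\gamma u})$, and the integral equals
\begin{eqnarray}
\frac{e^{-\gamma u}}{\Omega}\,{\rm Im}\left(Ze^{i\Omega u}\right)\hskip 15pt;\hskip 15pt Z=\int_{u_i}^wds'\,e^{\zeta s'}\mu(s').
\end{eqnarray}
Hence $\Delta P_{0\rightarrow1}$ changes sign infinitely often unless $Z=0$. Since $dZ/du_i\neq0$, $Z$ can vanish only for isolated values of $L$. It cannot vanish if $\Omega(L+w)\leq\pi$, because the integrand then lies in a half plane.

\subsubsection{Reduction to the echo}

For $L>f_1$ we first remove the transients from Eq.~(\ref{DV}). Fix a large time $s_2$. By Eq.~(\ref{bound}), the first line is $O(\sqrt u\,e^{-\gamma_0u})$. The same is true of all terms in which an echo is evaluated before $s_2$, by the bounds given below Eq.~(\ref{DV}). The part of $Q_0^{(k)}(u)$ which comes from the initial data and from $\Phi(s')$ with $s'<s_2$ has a correlation $O(e^{-\gamma_0u})$ with $Q(-y)$, uniformly in $y$. We are left with
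\begin{eqnarray}\label{reduced}
\Delta V_{jk}(u)=\int_{s_2}^uds\int_{s_2}^uds'\,g_j(u-s)\,g_k(u-s')\,{\cal M}(s,s')+O(\sqrt u\,e^{-\gamma_0u}),
\end{eqnarray}
where
\begin{eqnarray}\label{calM}
{\cal M}(s,s')=16\gamma^2\langle{\cal E}(s)\cdot{\cal E}(s')\rangle-\frac{4\gamma\lambda}{m}\left[\langle{\cal E}(s)\cdot\Phi(s')\rangle+(s\leftrightarrow s')\right].
\end{eqnarray}
The interference terms follow from Eq.~(\ref{echo}) and
\begin{eqnarray}\label{cross}
\frac{\lambda}{m}\langle Q(-y)\cdot\Phi(s')\rangle=\frac{8\pi\gamma}{m}\int_0^{L-y}dt\,g(t)\,N(s',-y-t).
\end{eqnarray}

In each case below, ${\cal M}$ will be bounded, and $u^n{\cal M}(s,s')$ will tend to a constant ${\cal M}_\infty$ uniformly for $s,s'\in[u-\sqrt u,u]$. Equations (\ref{latedP}), (\ref{gint}), and (\ref{reduced}) then give
\begin{eqnarray}\label{transfer}
u^n\Delta V_{00}\rightarrow\frac{{\cal M}_\infty}{\omega^4},\hskip 12pt u^n\Delta V_{01},\ u^n\Delta V_{11}\rightarrow0,\hskip 12pt u^n\Delta P_{0\rightarrow1}\rightarrow\frac{\chi m{\cal M}_\infty}{\omega^3}.
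\end{eqnarray}
It is convenient to introduce the limiting form of the echo,
\begin{eqnarray}\label{Xdef}
X=\int_0^Ldy\,\rho_\infty(y)\,Q_0(-y).
\end{eqnarray}
This operator involves only the flat-space motion before the wave.

\subsubsection{One focal plane crossed}

Suppose that $f_1<L<f_2$, or that $L=f_2=\infty$. Then $1+y\kappa_2(s)$ is bounded below by a positive constant for $0\leq y\leq L$. For $s\geq s_2$ the function $Y(s)=-1/\kappa_1(s)$ is less than $L$ and decreases to $f_1$. By Eq.~(\ref{between}), the echo at time $s$ comes only from $y>Y(s)$, whereas $N(s',-y)$ vanishes for $y>Y(s')$. Equation~(\ref{cross}) therefore shows that $\langle{\cal E}(s)\cdot\Phi(s')\rangle$ is exactly zero for $s'\geq s$.

For $s'<s$ only the interval $Y(s)<y<Y(s')$ contributes. We have $|g(t)|\leq Ct$, $\rho_s(y)\leq C[y-Y(s)]^{-1/2}$, and $|\nu_{s'}(y)|\leq C[Y(s')-y]^{-1/2}$. Doing the two integrals, we find
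\begin{eqnarray}
|\langle{\cal E}(s)\cdot\Phi(s')\rangle|\leq\frac{C\,[Y(s')-Y(s)]^2}{s^2s'^2}=o(u^{-4}).
\end{eqnarray}
Asymptotically the echo is uncorrelated with the direct noise, and it can only add to the variance.

It remains to show that $\beta s^2{\cal E}(s)\rightarrow X$ in mean square. For finite $L$ this holds because $s\rho_s(y)/(s+y)$ converges to $\rho_\infty(y)$ in $L^1(0,L)$. For $L=\infty$ we have $\kappa_2>0$, so this function decreases for $y>Y(s)$, and it is bounded by $C[y-Y(s)]^{-1/2}$. By the second mean value theorem, the range $y-Y(s)>R$ contributes at most $C/(k\sqrt R)$ to its Fourier transform. The transform therefore converges for each $k>0$, and the choice $R=1/k$ bounds it by $Ck^{-1/2}$. Since $\int_0^\infty dk\,{\rm Im}\,\hat g(-ik)/k$ is finite, dominated convergence in Eq.~(\ref{fdr}) proves the claim.

Thus $n=4$ and ${\cal M}_\infty=16\gamma^2\langle X^2\rangle/\beta^2$, so that
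\begin{eqnarray}\label{late1}
\Delta P_{0\rightarrow1}\sim\frac{16\chi m\gamma^2\,\langle X^2\rangle}{\beta^2\omega^3\,u^4}>0.
\end{eqnarray}
Here $\sim$ means that the ratio of the two sides tends to one. The variance $\langle X^2\rangle$ is strictly positive by the first line of Eq.~(\ref{cutoff}), because $X$ contains $\Phi$ smeared with a function which is positive for $y$ just beyond $f_1$.

For $L=\infty$ the variance can be evaluated. If $\eta_2>0$, let $\ell=\frac12(1/|\eta_1|+1/\eta_2)$. After a shift of $y$, the Fourier transform of $\rho_\infty$ is a Bessel function,
\begin{eqnarray}
|\tilde\rho_\infty(k)|=\frac{1}{\pi\sqrt{|\eta_1\eta_2|}}\left|\int_1^\infty\frac{e^{ik\ell t}\,dt}{\sqrt{t^2-1}}\right|=\frac{|K_0(-ik\ell)|}{\pi\sqrt{|\eta_1\eta_2|}}.
\end{eqnarray}
For $k>0$ we have $|K_0(-ik\ell)|^2=K_0(-ik\ell)\,[K_0(-ik\ell)-i\pi J_0(k\ell)]$. The right side is analytic in the first quadrant and bounded there at infinity, while $\hat g(-ik)$ is analytic and $O(k^{-2})$. We may therefore rotate the contour in Eq.~(\ref{fdr}) to $k=i\xi$. The term with $J_0$ becomes real and drops out of the imaginary part, leaving
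\begin{eqnarray}\label{X2}
\langle X^2\rangle=\frac{1}{\pi^3m|\eta_1\eta_2|}\int_0^\infty d\xi\,\frac{K_0(\xi\ell)^2}{\xi^2+2\gamma\xi+\omega^2}.
\end{eqnarray}
If $\eta_2=0$, then $|\tilde\rho_\infty|^2=f_1/\pi k$ and $\langle X^2\rangle=f_1/(2\pi m\omega^2)$.

\subsubsection{Two focal planes crossed}

Finally let $L>f_2$. For $s\geq s_2$ all the $y_\phi(s)$ lie in a compact subinterval of $(0,L)$. We abbreviate $y=y_\phi(s)$, $y'=y_{\phi'}(s')$, $\alpha=\alpha_\phi(s)$, and $\alpha'=\alpha_{\phi'}(s')$. Taking the real part of Eq.~(\ref{Wacross}) and using partial fractions, we can write Eq.~(\ref{cross}) as
\begin{eqnarray}\label{cross2}
\frac{\lambda}{m}\langle Q(-y)\cdot\Phi(s')\rangle=\frac{2\gamma}{\pi m}\int\frac{d\phi'}{2\pi}\,\alpha'\ {\rm P}\!\!\int_0^{L-y}dt\,g(t)\left[\frac{1}{t+y-y'}-\frac{1}{t+y+s'}\right].
\end{eqnarray}

For $L=\infty$ the integral over $t$ is $G(y-y')-G(y+s')$. By Eq.~(\ref{fdr}), the first term of Eq.~(\ref{calM}) is the angular average of $(8\gamma^2/\pi m)\,\alpha\alpha'\,[G(y-y')+G(y'-y)]$. It is canceled exactly by the corresponding interference terms. This is the cancellation by which an oscillator in equilibrium emits no radiation \cite{RSG91}. What remains is
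\begin{eqnarray}\label{M2}
{\cal M}(s,s')=\frac{8\gamma^2}{\pi m}\int\frac{d\phi}{2\pi}\int\frac{d\phi'}{2\pi}\,\alpha\alpha'\left[G(y+s')+G(y'+s)\right],
\end{eqnarray}
which is positive. As $s\rightarrow\infty$, $y_\phi$ tends to $f_\phi=-1/(\vec e_\phi\cdot{\bf K}_\infty\vec e_\phi)$, whose angular average is $\sqrt{f_1f_2}$. Also $\alpha\sim f_\phi/\beta s^2$ and $G(y+s')\sim1/\omega^2s'$. Hence $n=5$ and
\begin{eqnarray}\label{late2}
\Delta P_{0\rightarrow1}\sim\frac{16\chi\gamma^2f_1f_2}{\pi\beta^2\omega^5\,u^5}>0.
\end{eqnarray}
Equations (\ref{late1}) and (\ref{late2}) together cover every wave in our class when $L=\infty$. For a detector in equilibrium, the late-time effect is always an enhancement.

For finite $L>f_2$ the cancellation is incomplete. The last term in Eq.~(\ref{cross2}) is smaller by a factor $1/s'$. The principal value is continuous in $y$ and $y'$, because $\theta(t)g(t)$ is Lipschitz continuous. We obtain
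\begin{eqnarray}\label{late3}
u^4\Delta P_{0\rightarrow1}\rightarrow\frac{16\chi\gamma^2}{\beta^2\omega^3}\left[m\langle X^2\rangle-\frac1\pi\int\frac{d\phi}{2\pi}\int\frac{d\phi'}{2\pi}\,f_\phi f_{\phi'}\,{\rm P}\!\!\int_0^{L-f_\phi}\frac{g(t)\,dt}{t+f_\phi-f_{\phi'}}\right].
\end{eqnarray}
By Eq.~(\ref{cutoff}), the bracket equals $(2\gamma/\pi)\,T(L)^2\ln\Lambda$ plus a term independent of $\Lambda$, where $T(L)=\int dy\,\rho_\infty(y)\,g(L-y)$. The tail is thus positive for sufficiently large $\Lambda$ unless $T(L)=0$.

If $\gamma\geq\omega$, then $T>0$. If $\gamma<\omega$,
\begin{eqnarray}
T(L)=\frac{\sqrt{f_1f_2}}{\Omega}\,{\rm Im}\left[e^{-\zeta[L-(f_1+f_2)/2]}\,I_0\!\left(\frac{\zeta(f_2-f_1)}{2}\right)\right].
\end{eqnarray}
The zeros of $I_0$ are purely imaginary and nonzero, so the Bessel factor does not vanish. Hence $T$ vanishes only for isolated values of $L$.

\section{Specific examples: Gravitational and electromagnetic waves}

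We now specialize to the two impulsive waves studied in Ref.~\cite{Cho26}, using Eq.~(\ref{impulsive}), and then to a wave of finite duration. Both impulsive waves have $f_1=1/\eta$. The time conjugate to $s>1/\eta$ is $-Y(s)$, with $Y(s)=s/(\eta s-1)$. The echo is present once $Y(s)<L$. When $L=\infty$, it starts at $s=1/\eta$ with an image of the infinite past, like the optical flashes described by Harte \cite{Harte13}.

\subsection{The impulsive gravitational wave}

For $\eta_2=-\eta_1=\eta>0$ there is one focal plane. When the echo is present, the equation of motion is
\begin{eqnarray}
\ddot Q+2\gamma\dot Q+\omega^2Q+\frac{4\gamma}{\pi}\int_{Y(s)}^L\frac{Q(-y)\,dy}{(s+y)\sqrt{\eta^2s^2y^2-(s+y)^2}}=\frac{\lambda}{m}\Phi(s).
\end{eqnarray}
The early suppression in Eq.~(\ref{early}) is governed by
\begin{eqnarray}
M(u)=\int_0^u\frac{ds}{s}\left[\frac{\arcsin\eta s}{\eta s}-1\right]=\frac{\eta^2u^2}{12}+\cdots.
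\end{eqnarray}
For every $L>1/\eta$ it turns into the enhancement of Eq.~(\ref{late1}). For a detector in equilibrium, Eq.~(\ref{X2}) gives
\begin{eqnarray}\label{GWtail}
\Delta P_{0\rightarrow1}\sim\frac{16\chi\gamma^2}{\pi^3\omega^3\eta^2\,u^4}\int_0^\infty d\xi\,\frac{K_0(\xi/\eta)^2}{\xi^2+2\gamma\xi+\omega^2}.
\end{eqnarray}
The coefficient grows as $1/\eta$ for weak waves. This does not conflict with the flat limit, since the echo begins only at $u=1/\eta$.

\subsection{The impulsive electromagnetic wave}

For $\eta_1=\eta_2=-\eta$ the two focal planes coincide, and the echo comes from a single instant,
\begin{eqnarray}
\ddot Q+2\gamma\dot Q+\omega^2Q+\frac{4\gamma}{\eta s^2}\,Q\!\left(-\frac{s}{\eta s-1}\right)=\frac{\lambda}{m}\Phi(s).
\end{eqnarray}
At early times
\begin{eqnarray}
M(u)=\int_0^u\frac{ds}{s}\left[-\frac{\ln(1-\eta s)}{\eta s}-1\right]=\frac{\eta u}{2}+\cdots.
\end{eqnarray}
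This is of first order in $\eta$, while the gravitational result is of second order. It is in line with the numerical observation \cite{Cho26} that the electromagnetic wave has the stronger effect. For a detector in equilibrium the ordering is reversed at late times, since Eq.~(\ref{late2}) gives
\begin{eqnarray}\label{EMtail}
\Delta P_{0\rightarrow1}\sim\frac{16\chi\gamma^2}{\pi\omega^5\eta^2\,u^5},
\end{eqnarray}
which falls off faster than Eq.~(\ref{GWtail}).

\subsection{A gravitational burst of finite duration}

The exponent is fixed by the number of focal planes, and a vacuum wave can have two. Consider any Ricci-flat sandwich wave which satisfies Eq.~(\ref{assume}) and has $\int du\,{\bf H}=0$. By Eq.~(\ref{Kinf}), ${\bf K}_\infty=-\int du\,{\bf\Theta}^2$. If this matrix annihilated a nonzero vector, so would ${\bf\Theta}(u)$ throughout the wave, and hence so would ${\bf H}=\dot{\bf\Theta}+{\bf\Theta}^2$. A traceless symmetric $2\times2$ matrix with a null vector is zero, so there would be no wave. Therefore ${\bf K}_\infty$ is negative definite. A detector in equilibrium is left with the $u^{-5}$ tail of Eq.~(\ref{late2}), where $1/f_1f_2=\det\int du\,{\bf\Theta}^2$.

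\section{Conclusions and discussions}

We have solved the oscillator model of the UD detector in impulsive and sandwich plane waves for arbitrary coupling and preparation time. Beyond a conjugate plane the commutator of the field no longer vanishes along the worldline, and the detector is driven by an echo of its own past. The echo links only times before the front to times after it, so the memory equation has the closed solution in Eq.~(\ref{solution}).

This answers the question of Ref.~\cite{Cho26} about the generality of suppression. For the total excitation probability, suppression is universal just after the front arrives, where it follows from the null energy condition. It is not universal afterwards. For a detector in equilibrium the late-time effect always has the opposite sign, and it decays as a power of $u$. The tails carry a factor $\gamma^2\propto\lambda^4$, so they are absent from lowest-order perturbation theory. The same formulas describe the purity of the detector. By Eqs.~(\ref{early}) and (\ref{transfer}), the wave first makes a detector in equilibrium purer and finally leaves it more mixed.

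Our results do not contradict the plots in Ref.~\cite{Cho26}. Those were made with $\Lambda L=1$ and with the cutoff kept in $\Delta N$, whereas we take $\Lambda$ large at fixed $L$. With our order of limits, Eq.~(\ref{DVnear}) shows that the effect of an impulsive wave vanishes as $L\rightarrow0$.

Some limitations should be stated. The probabilities depend on the cutoff through $p_\infty$, as they already do in flat space. For $f_2<L<\infty$ we have fixed the sign of the tail only when $\Lambda$ exceeds a value which depends on $L$. Plane waves are not globally hyperbolic, and their retarded Green function is not unique \cite{HD12}. We have used the one defined by the in-mode quantization on which Refs.~\cite{GKMTT21,PM24,Cho26} are based. Finally, we have not treated sandwich waves which violate Eq.~(\ref{assume}). In such waves an echo can itself be echoed, and it would be interesting to know whether the late-time enhancement survives.

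\begin{thebibliography}{99}
\bibitem{Penrose76} R. Penrose, in {\it Differential Geometry and Relativity}, edited by M. Cahen and M. Flato (Reidel, Dordrecht, 1976).
\bibitem{Gibbons75} G. W. Gibbons, Commun. Math. Phys. {\bf 45}, 191 (1975).
\bibitem{GV91} J. Garriga and E. Verdaguer, Phys. Rev. D {\bf 43}, 391 (1991).
\bibitem{Penrose65} R. Penrose, Rev. Mod. Phys. {\bf 37}, 215 (1965).
\bibitem{HD12} A. I. Harte and T. D. Drivas, ``Caustics and wave propagation in curved spacetimes,'' arXiv:1202.0540.
\bibitem{Cho23} H.-T. Cho, Phys. Rev. D {\bf 108}, 105007 (2023), arXiv:2309.02252.
\bibitem{Unruh76} W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{DeWitt79} B. S. DeWitt, in {\it General Relativity: An Einstein Centenary Survey}, edited by S. W. Hawking and W. Israel (Cambridge University Press, Cambridge, 1979).
\bibitem{GKMTT21} F. Gray, D. Kubiz\v n\'ak, T. May, S. Timmerman, and E. Tjoa, J. High Energy Phys. 11 (2021) 054, arXiv:2105.09337.
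\bibitem{PM24} J. P. M. Pitelli and R. A. Mosna, ``Unruh-deWitt detector in impulsive plane wave spacetimes,'' arXiv:2411.04633.
\bibitem{HPZ92} B. L. Hu, J. P. Paz, and Y. Zhang, Phys. Rev. D {\bf 45}, 2843 (1992).
\bibitem{LH06} S.-Y. Lin and B. L. Hu, Phys. Rev. D {\bf 73}, 124018 (2006), arXiv:gr-qc/0507054.
\bibitem{LH07} S.-Y. Lin and B. L. Hu, Phys. Rev. D {\bf 76}, 064008 (2007), arXiv:gr-qc/0611062.
\bibitem{Cho26} H.-T. Cho, ``Open quantum system approach to the Unruh-DeWitt detector in impulsive plane wave spacetimes,'' arXiv:2608.19692.
\bibitem{CDOW09} M. Casals, S. Dolan, A. C. Ottewill, and B. Wardell, ``Self-force calculations with matched expansions and quasinormal mode sums,'' arXiv:0903.0395.
\bibitem{Harte13} A. I. Harte, ``Strong lensing, plane gravitational waves and transient flashes,'' arXiv:1210.1449.
\bibitem{ZG12} A. Zengino\u{g}lu and C. R. Galley, ``Caustic echoes from a Schwarzschild black hole,'' arXiv:1206.1109.
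\bibitem{Visser93} M. Visser, Phys. Rev. D {\bf 47}, 2395 (1993), arXiv:hep-th/9303020.
\bibitem{RSG91} D. J. Raine, D. W. Sciama, and P. G. Grove, Proc. R. Soc. Lond. A {\bf 435}, 205 (1991).
\end{thebibliography}

\end{document}
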